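\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\area}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Identification of Sparse Linear Operators Without a Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a linear operator from its response to one probing signal when only the area of the support of its spreading function is known. We exhibit an explicit impulse train whose response determines every operator with support area less than $1/2$. The support may be any measurable set, bounded or not. On compact supports the recovery is stable, and a signal with this property for all compact supports of area at most $\Delta$ exists if and only if $\Delta<1/2$. Almost all compactly supported operators of area less than $1$ are recovered as well. No probing signal is stable on all bounded measurable supports, however small their area. Once the support is known, however, every bounded measurable set of area less than $1$ admits stable identification.
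\end{abstract}

\section{Introduction}

A linear time-varying system acts on a signal $x$ according to
\begin{equation}\label{eq:io}
(H_sx)(t)=\iint s(\tau,\nu)\,x(t-\tau)\,e^{2\pi i\nu t}\,d\tau\,d\nu ,
\end{equation}
where $s$ is its spreading function. Kailath \cite{Kai} and Bello \cite{Bello} argued that one input-output pair suffices to measure the system when $s$ lives on a known set of area less than $1$. Kozek and Pfander \cite{KP} proved this for rectangles, and Pfander and Walnut \cite{PW06} for compact sets. Heckel and B\"olcskei \cite{HB} then treated unknown supports. They obtained stable identification if and only if the support area is at most $1/2$, and recovery of almost all operators up to area $1$.

In \cite{HB} the support is a union of cells of a fixed finite grid, and the probing signal is designed for that grid. A general compact support can be covered by cells, but choosing the grid requires bounds on its extent and on its degree of fragmentation. Unbounded supports of finite area are left open in \cite{HB} and in \cite{Pf}. This paper asks what can be achieved when area is the only information available.

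\paragraph*{Contributions}
We construct one probing signal $x_\star$, with no parameters to tune, that stably identifies operators with arbitrary unknown compact supports of area less than $1/2$. The range is optimal: at area $1/2$ every signal fails. The response to $x_\star$ also determines the operator uniquely among \emph{all} operators with support area less than $1/2$, with no boundedness or regularity assumption. For almost all compactly supported operators the threshold rises to $1$.

The strongest statement one could hope for is stability with constants that depend on the area alone. We show that it is false for every probing signal and every positive area. For known supports, we extend the Kailath--Bello criterion from compact sets to all bounded measurable sets.

Two questions are not settled here. For unbounded supports we prove uniqueness but not stability. Also, our converse results concern stability; we do not claim that $1/2$ is optimal for uniqueness alone.

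\paragraph*{Relation to previous work}
The closest results on unknown supports are \cite{HB} and those of Pfander and Walnut \cite{PW16}. The latter allow supports enclosed by finitely many Jordan curves, with a periodic impulse train that depends on bounds for the extent of the support, the number and length of the curves, and the gap to area $1/2$. They also characterize the sets that periodic trains identify, and show that some sets of arbitrarily small area are not among them. Vla\v ci\'c, Aubel, and B\"olcskei \cite{VAB} dispense with the grid for \emph{discrete} spreading functions, using a Gaussian probing signal and interpolation in the Fock space. We use the same interpolation theorem in an auxiliary variable.

Several of our ideas come from the sampling of functions. Olevskii and Ulanovskii \cite{OU} constructed sampling sets that serve all compact spectra of given measure, and showed that this is impossible for measurable spectra. Matei and Meyer \cite{MM} obtained such sets from quasicrystals by a duality argument, on which Section~\ref{sec:suff} is modeled. Theorem~\ref{th:unique} is an operator counterpart of the universal uniqueness theorem of Bertolini, Florit-Simon, Liehr, and Taylor \cite{BFLT}. The solution of the Kadison--Singer problem \cite{MSS} was applied to irregular spectra by Nitzan, Olevskii, and Ulanovskii \cite{NOU}. In our setting the quantity to be controlled is quadratic in the signs being chosen, which requires an additional step.

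\paragraph*{Organization of the paper}
Section~\ref{sec:problem} sets up the problem and Section~\ref{sec:main} states the results. Sections~\ref{sec:proofmain}--\ref{sec:almost} contain the proofs. Three technical lemmas are proved in the appendices.

\paragraph*{Notation}
$\area(M)$ is the Lebesgue measure of $M\subseteq\R^2$, and $1_M$ is its indicator function. We write $\|\cdot\|$ for the $L^2$ norm or the operator norm, and $\|\cdot\|_1$ for the $L^1$ norm. Inner products are linear in the first argument. $\mathcal S$ is the Schwartz space. A point $z=(z_1,z_2)\in\R^2$ is identified with $z_1+iz_2$ when convenient. We set
\[
(\pi(z)x)(t)=e^{2\pi iz_2t}x(t-z_1),\qquad \varphi(t)=2^{1/4}e^{-\pi t^2},\qquad \varphi_z=\pi(z)\varphi .
\]

\section{Problem statement}\label{sec:problem}

As in \cite{HB,PW06}, probing signals belong to $S_0'$, the space of tempered distributions with
\[
\|x\|_*=\sup_{\mu\in\R^2}|\ip{x}{\varphi_\mu}|<\infty .
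\]
This is the dual of a separable Banach space. It contains all translation-bounded measures, and each $\pi(z)$ acts on it isometrically. We will use Moyal's identity $\|y\|^2=\int|\ip{y}{\varphi_\mu}|^2d\mu$; see \cite{Gro} for these facts. For $s\in L^1(\R^2)$ and $x\in S_0'$, the response \eqref{eq:io} is the element of $S_0'$ given by $\ip{H_sx}{\psi}=\int s(z)\ip{\pi(z)x}{\psi}dz$. For $M$ of finite area we put $\HH_M=\{H_s: s\in L^2(M)\}$.

The composition rule
\begin{equation}\label{eq:comp}
\pi(w)\pi(v)=e^{-2\pi iw_1v_2}\pi(w+v)
\end{equation}
gives
\begin{align}
H_s&=\pi(w)H_{s_w}, & s_w(v)&:=e^{2\pi iw_1v_2}s(w+v),\label{eq:shift}\\
\pi(\lambda)H_s\pi(\lambda)^*&=H_{e_\lambda s}, & e_\lambda(z)&:=e^{2\pi i(\lambda_2z_1-\lambda_1z_2)}.\label{eq:conj}
\end{align}

\subsection{Identifiability}

We use the notion of stable identifiability of \cite{HB}.

\begin{definition}
A signal $x\in S_0'$ identifies a set $\mathcal Q$ of operators if there are $0<\alpha\le\beta<\infty$ such that
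\[
\alpha\|s-s'\|\le\|H_sx-H_{s'}x\|\le\beta\|s-s'\|\qquad\text{for all }H_s,H_{s'}\in\mathcal Q .
\]
The set $\mathcal Q$ is identifiable if such an $x$ exists.
\end{definition}

Every element of $L^2(M\cup M')$ is a difference of elements of $L^2(M)$ and $L^2(M')$. Hence $x$ identifies $\HH_M\cup\HH_{M'}$ if and only if it identifies $\HH_{M\cup M'}$ (cf.\ \cite[Lem.~1]{HB}). For bounded supports the upper bound always holds. This is part of the following standard lemma, proved in Appendix~\ref{app:basic}.

\begin{lemma}\label{le:basic}
Let $x\in S_0'$ and let $Q\subset\R^2$ be bounded and measurable.
\begin{enumerate}
\item[(i)] If $r\in C_c^\infty(\R^2)$, then $H_rx\in\mathcal S$ and
$|\ip{H_{e_\lambda r}x}{\varphi_\mu}|\le C_r\|x\|_*(1+|\lambda-\mu|)^{-5}$.
\item[(ii)] $\|H_sx\|\le C_Q\|x\|_*\|s\|$ for all $s\in L^2(Q)$.
\item[(iii)] If $s\in L^2(Q)$ and $x_n\to x$ weak-$*$ with $\sup_n\|x_n\|_*<\infty$, then $H_sx_n\to H_sx$ in $L^2$.
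\end{enumerate}
\end{lemma}

\section{Main results}\label{sec:main}

Our point of departure is the following result for known supports.

\begin{theorem}[\cite{PW06,PW16}]\label{th:PW}
$\HH_M$ is identifiable if $M$ is compact and $\area(M)<1$. It is not identifiable if $M$ is open and $\area(M)>1$.
\end{theorem}

The signal in Theorem~\ref{th:PW} depends on $M$. Ours is
\begin{equation}\label{eq:xstar}
x_\star=\sum_{m,n\in\Z}\varphi\!\left(\frac{m-n\sqrt2}{8^{1/4}}\right)\delta\!\left(t-\frac{m+n\sqrt2}{8^{1/4}}\right).
\end{equation}
The impulses are dense in time, but their total weight in a unit interval is uniformly bounded, so $x_\star\in S_0'$.

Call a signal \emph{$\Delta$-universal} if it identifies $\HH_M\cup\HH_{M'}$ for all compact sets $M,M'$ of area at most $\Delta$. The constants may depend on $M$ and $M'$.

\begin{theorem}\label{th:main}
A $\Delta$-universal signal exists if and only if $\Delta<1/2$. The signal $x_\star$ identifies $\HH_M$ for every compact $M$ with $\area(M)<1$, and is therefore $\Delta$-universal for all $\Delta<1/2$.
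\end{theorem}

The constants are uniform over natural families of supports. Let $\mathcal F$ be a family of compact sets of area less than $1/2$, and assume that $\mathcal F$ is compact in the Hausdorff metric. Each member has a closed neighborhood of area less than $1/2$, and finitely many of these neighborhoods suffice to contain every member. Hence $x_\star$ identifies $\bigcup_{M\in\mathcal F}\HH_M$. This covers the classes of \cite{HB} with $\Delta<1/2$, for all grids at once. It also covers, for example, all unions of $N$ compact convex sets in a fixed disc whose areas add up to at most $\Delta<1/2$. The endpoint $\Delta=1/2$, which is attained in \cite{HB}, is lost when the grid is removed.

For uniqueness, no assumption on the shape or extent of the support is needed.

\begin{theorem}\label{th:unique}
If $s\in L^1(\R^2)$ is nonzero and $H_sx_\star=0$, then $\area(\{s\ne0\})\ge1$. Consequently, $s\mapsto H_sx_\star$ is injective on
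\[
\{s\in L^1(\R^2):\area(\{s\ne0\})<1/2\},
\]
and on $L^1(M)$ for every measurable $M$ with $\area(M)<1$.
\end{theorem}

The next theorem describes stability on measurable sets.

\begin{theorem}\label{th:meas}
\begin{enumerate}
\item[(a)] Let $M_1,\dots,M_n$ be bounded measurable sets, each of area less than $1$. Then there is a signal that identifies each $\HH_{M_j}$.
\item[(b)] Let $Q$ be measurable with $\area(Q)>1$. For every $x\in S_0'$ and every $\Delta>0$, there is a bounded measurable $M\subseteq Q$ with $\area(M)\le\Delta$ such that $x$ does not identify $\HH_M$.
\end{enumerate}
\end{theorem}

Thus, for bounded measurable $Q$ and any $\Delta>0$, the class
\[
\bigcup\{\HH_M: M\subseteq Q,\ \area(M)\le\Delta\}
\]
is identifiable if $\area(Q)<1$ and is not identifiable if $\area(Q)>1$. In particular, ``compact'' cannot be weakened to ``bounded'' in Theorem~\ref{th:main}, and the signal in part (a) has to depend on the sets.

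Finally, the factor of two disappears for almost all operators.

\begin{theorem}\label{th:almost}
Let $M$ be compact with $\area(M)<1$. There is a countable union $\mathcal N$ of proper closed subspaces of $L^2(M)$ with the following property. If $s\in L^2(M)\setminus\mathcal N$, if $s'\in L^2(\R^2)$ has compact support of area less than $1$, and if $H_{s'}x_\star=H_sx_\star$, then $s'=s$.
\end{theorem}

The set $\mathcal N$ is meager, and it is null for every Gaussian measure on $L^2(M)$ with injective covariance. The competitor $s'$ is not required to be generic.

\section{Proof of Theorem \ref{th:main}}\label{sec:proofmain}

\subsection{Necessity}

We first extend the negative part of Theorem~\ref{th:PW} to measurable sets. The proof is in Appendix~\ref{app:landau}.

\begin{lemma}\label{le:landau}
If $M$ is bounded and measurable and some $x\in S_0'$ identifies $\HH_M$, then $\area(M)\le1$.
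\end{lemma}

An operator with a small response can now be concentrated on a set of small area.

\begin{lemma}\label{le:thin}
Let $Q$ be bounded and measurable with $\area(Q)>1$, let $x\in S_0'$, and let $\epsilon>0$. There are a compact $K\subseteq Q$ with $\area(K)<\epsilon$ and an $s\in L^2(K)$ with $\|H_sx\|<\epsilon\|s\|$.
\end{lemma}

\begin{proof}
Let $S=\pi((-1,0))$ and $\chi_n=e_{(n,0)}$. By \eqref{eq:conj},
\begin{equation}\label{eq:orbit}
\|H_{\chi_ns}y\|=\|H_sS^ny\|,\qquad y\in S_0' .
\end{equation}
The weak-$*$ closure $\Omega$ of $\{S^nx:n\ge0\}$ is compact, metrizable, and mapped into itself by $S$. By Birkhoff's recurrence theorem \cite{Fur}, there are $x'\in\Omega$ and $n_j\to\infty$ with $S^{n_j}x'\to x'$.

Suppose that $s\in L^2(Q)$ satisfies $\|s\|=1$ and $\|H_sx'\|<\gamma$. By \eqref{eq:orbit} and Lemma~\ref{le:basic}(iii), $\|H_{\chi_{n_j}s}x'\|<\gamma$ for large $j$. Averaging the rapidly oscillating factor gives
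\[
\|(1+\chi_{n_j})s\|\to\sqrt2,\qquad \|(1+\chi_{n_j})s\|_1\to\tfrac4\pi\|s\|_1 .
\]
Since $4/(\pi\sqrt2)<0.95$, normalizing $(1+\chi_{n_j})s$ for a large $j$ yields a unit vector $s^+\in L^2(Q)$ with
\[
\|s^+\|_1\le0.95\|s\|_1,\qquad \|H_{s^+}x'\|<2\gamma .
\]

Fix $\eta\in(0,1)$ and choose $k$ with $0.95^k\area(Q)^{1/2}<\eta$. By Lemma~\ref{le:landau}, there is a unit vector in $L^2(Q)$ whose response to $x'$ has norm less than $2^{-k}\eta$. After $k$ steps we obtain a unit vector $s$ with $\|s\|_1<\eta$ and $\|H_sx'\|<\eta$. As $x'\in\Omega$, it follows from \eqref{eq:orbit} and Lemma~\ref{le:basic}(iii) that we may replace $s$ by some $\chi_ns$ and get $\|H_sx\|<\eta$.

The set $\{|s|>1\}$ has area less than $\eta$, and the integral of $|s|^2$ over its complement is at most $\|s\|_1<\eta$. It therefore contains a compact $K$ with $\|s-s1_K\|^2<\eta$. Then $\|s1_K\|^2>1-\eta$ and $\|H_{s1_K}x\|<\eta+C_Q\|x\|_*\sqrt\eta$. Taking $\eta$ small completes the proof.
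\end{proof}

Now let $x\in S_0'$ be arbitrary. We construct decreasing compact sets $C_j$ with $\area(C_j)=1+1/j$, starting from a square $C_1$. Given $C_j$, let $K_j\subseteq C_j$ be provided by Lemma~\ref{le:thin} with $\epsilon=2^{-j}$. Put
\[
C_{j+1}=K_1\cup\dots\cup K_j\cup\bigl(C_j\cap\{\tau\le t\}\bigr),
\]
where $t$ is chosen to give the required area. This is possible because the $K_i$ have total area less than $1$. The compact set $C=\bigcap_jC_j$ has area $1$ and contains every $K_j$, so $x$ does not identify $\HH_C$. A suitable vertical line cuts $C$ into two compact sets of area $1/2$. Hence $x$ is not $\Delta$-universal for any $\Delta\ge1/2$.

\subsection{Sufficiency}\label{sec:suff}

The idea is to turn the continuous superposition \eqref{eq:io} into discrete superpositions of Gaussians, whose density equals the area of the support.

For $a=8^{-1/4}(m+n\sqrt2)$ with $m,n\in\Z$, write $a^\circ=8^{-1/4}(m-n\sqrt2)$. Let $G_1$ be the group of all such $a$. The pairs $(a,a^\circ)$ form a lattice of covolume one in $\R^2$, and
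\begin{equation}\label{eq:int}
ab-a^\circ b^\circ\in\Z,\qquad a,b\in G_1 .
\end{equation}
The dual lattice is therefore $\{(b,-b^\circ):b\in G_1\}$. Let $G=G_1\times G_1\cong\Z^4$ and $\ell^\circ=(\ell_1^\circ,\ell_2^\circ)$. Then $\{(\ell,\ell^\circ):\ell\in G\}$ is a lattice of covolume one in $\R^4$, and both of its projections to $\R^2$ are injective with dense image. For every unit square $B$,
\begin{equation}\label{eq:count}
\#\{\ell\in G\cap B:|\ell^\circ|\le t\}\le Ct^2,\qquad t\ge1,
\end{equation}
with $C$ independent of $B$. The uniform distribution theorem for cut-and-project sets \cite{Hof} states that, for compactly supported Riemann integrable $f$,
\begin{equation}\label{eq:equi}
\lim_{t\to\infty}\frac1{\pi t^2}\sum_{\ell\in G:\,|\ell^\circ-\mu|\le t}f(\ell)=\int f\qquad\text{uniformly in }\mu\in\R^2 .
\end{equation}

For $\psi\in\mathcal S$, let $x_\psi=\sum_{a\in G_1}\psi(a^\circ)\delta(t-a)\in S_0'$. In particular, $x_\star=x_\varphi$.

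\begin{lemma}\label{le:transfer}
For $s\in L^1(\R^2)$, $r\in C_c^\infty(\R^2)$, and $\psi\in\mathcal S$,
\begin{equation}\label{eq:transfer}
\ip{H_sx_\star}{H_rx_\psi}=\sum_{\ell\in G}\ip{\varphi_{\ell^\circ}}{\psi}\int s_w(\ell)\,\overline{r(w)}\,dw ,
\end{equation}
where the sum and the integral converge absolutely.
\end{lemma}

\begin{proof}
Let $h(t,\tau)=\int r(\tau,\nu)e^{2\pi i\nu t}d\nu$, a Schwartz function. Then $(H_rx_\psi)(t)=\sum_a\psi(a^\circ)h(t,t-a)$, and so
\[
\ip{H_rx_\psi}{x_\varphi}=\sum_{\tau\in G_1}\sum_{c\in G_1}h(c,\tau)\,\psi(c^\circ-\tau^\circ)\,\overline{\varphi(c^\circ)} .
\]
Poisson summation over the lattice $\{(c,c^\circ)\}$ turns the inner sum into
\[
\sum_{\nu\in G_1}r(\tau,\nu)\int e^{2\pi i\nu^\circ u}\psi(u-\tau^\circ)\overline{\varphi(u)}\,du .
\]
Thus $\ip{H_rx_\psi}{x_\varphi}=\sum_{\ell\in G}r(\ell)\ip{\pi(\ell^\circ)\psi}{\varphi}$. We apply this to $r_z$, use \eqref{eq:shift}, conjugate, and replace $\ell$ by $-\ell$:
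\[
\ip{\pi(z)x_\varphi}{H_rx_\psi}
=\sum_\ell\overline{r_z(-\ell)}\,\ip{\varphi}{\pi(-\ell^\circ)\psi}
=\sum_\ell\overline{r(z-\ell)}\,e^{2\pi i(z_1-\ell_1)\ell_2}\ip{\varphi_{\ell^\circ}}{\psi}.
\]
The last step uses $\pi(-\ell^\circ)^*=e^{-2\pi i\ell_1^\circ\ell_2^\circ}\pi(\ell^\circ)$ and \eqref{eq:int}. By \eqref{eq:count}, the sum of the absolute values of the terms is bounded uniformly in $z$. Multiplying by $s(z)$, integrating, and substituting $z=w+\ell$ gives \eqref{eq:transfer}.
\end{proof}

We use the interpolation theorem of Seip and Wallst\'en \cite{SW} in the following form. If $\Lambda\subset\R^2$ is uniformly separated and has upper Beurling density less than $1$, then there is an $A>0$ such that
\begin{equation}\label{eq:riesz}
\Bigl\|\sum_{\lambda\in\Lambda}c_\lambda\varphi_\lambda\Bigr\|^2\ge A\sum_{\lambda\in\Lambda}|c_\lambda|^2
\end{equation}
for all finitely supported $c$. By \eqref{eq:comp}, the same $A$ works for every translate of $\Lambda$.

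Let $M$ be compact with $\area(M)<1$. Choose $\epsilon>0$ and a finite union of squares $M'$, of area less than $1$, that contains the $2\epsilon$-neighborhood of $M$. Set $\Lambda=\{\ell^\circ:\ell\in G\cap M'\}$. Only finitely many $\ell\in G\cap(M'-M')$ have $|\ell^\circ|\le1$, so $\Lambda$ is uniformly separated. By \eqref{eq:equi}, its density is $\area(M')<1$. Hence \eqref{eq:riesz} applies.

Let $s\in C_c^\infty(\R^2)$ be supported in the $\epsilon$-neighborhood of $M$. Given $w\in\R^2$, pick $g\in G$ with $|w-g|<\epsilon$. If $s_w(\ell)\neq0$, then $g+\ell\in M'$, that is, $\ell^\circ\in\Lambda-g^\circ$. We may therefore apply \eqref{eq:riesz} for each $w$ and integrate. For every finite $F\subset G$ this gives
\begin{equation}\label{eq:folner}
\int\Bigl\|\sum_{\ell\in F}s_w(\ell)\varphi_{\ell^\circ}\Bigr\|^2dw\ge A\,|F|\,\|s\|^2 .
\end{equation}
From \eqref{eq:comp} and \eqref{eq:int} we obtain, for $k,m\in G$,
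\[
s_w(k+m)\,\varphi_{(k+m)^\circ}=e^{2\pi iw_1k_2}\,\pi(k^\circ)\bigl[s_{w+k}(m)\,\varphi_{m^\circ}\bigr].
\]
The left-hand side of \eqref{eq:folner} consequently equals $\sum_{k,\ell\in F}c(\ell-k)$, where
\[
c(m)=\ip{\varphi_{m^\circ}}{\varphi}\int s_w(m)\,\overline{s(w)}\,dw .
\]
By Lemma~\ref{le:transfer}, $c$ is absolutely summable with sum $\|H_sx_\star\|^2$. Divide \eqref{eq:folner} by $|F|$ and let $F$ run through growing cubes in $G\cong\Z^4$. In the limit,
\[
\|H_sx_\star\|^2\ge A\|s\|^2 .
\]
By mollification and Lemma~\ref{le:basic}(ii), this extends to all $s\in L^2(M)$. So $x_\star$ identifies $\HH_M$, and the proof of Theorem~\ref{th:main} is complete. \qed

\section{Proof of Theorem \ref{th:unique}}

For a general measurable support, the point sets arising above need not be separated and may contain arbitrarily dense clusters. We therefore replace \eqref{eq:riesz} by a statement that involves only average density. The Cauchy transform identity in its proof is a familiar device for Gaussian Gabor series; see, e.g., \cite{Belov}.

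\begin{lemma}\label{le:jensen}
Let $\Lambda\subset\C$ be nonempty and locally finite. Let the nonzero numbers $c_\lambda$, $\lambda\in\Lambda$, satisfy $\sum|c_\lambda|(1+|\lambda|)^{-3}<\infty$ and
\[
\sum_{\lambda}c_\lambda\ip{\varphi_\lambda}{\varphi_\mu}=0\qquad\text{for all }\mu .
\]
Put $n(t)=\#\{\lambda\in\Lambda:|\lambda|\le t\}$ and $N(\rho)=\int_1^\rho n(t)\,dt/t$. Then
\[
\liminf_{\rho\to\infty}\frac{2N(\rho)}{\pi\rho^2}\ge1 .
\]
\end{lemma}

\begin{proof}
A Gaussian integral gives
\[
\ip{\varphi_\lambda}{\varphi_\mu}=e^{\pi i(\lambda_1\lambda_2-\mu_1\mu_2)}\,e^{-\pi(|\lambda|^2+|\mu|^2)/2}\,e^{\pi\lambda\bar\mu}.
\]
The hypothesis thus says that $\sum d_\lambda e^{\pi\lambda\zeta}=0$ for all $\zeta\in\C$, where $|d_\lambda|=|c_\lambda|e^{-\pi|\lambda|^2/2}$. The function
\[
F(z)=\sum_\lambda\frac{d_\lambda}{z-\lambda}
\]
is meromorphic, with simple poles exactly at the points of $\Lambda$. For fixed $z\notin\Lambda$, the entire function $\zeta\mapsto\sum d_\lambda e^{\pi(\lambda-z)\zeta}/(z-\lambda)$ has derivative zero. Comparing its values at $\zeta=0$ and $\zeta=\bar z$, we find
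\begin{equation}\label{eq:decay}
|F(z)|\le e^{-\pi|z|^2/2}\,U(z),\qquad U(z)=\sum_\lambda|c_\lambda|\frac{e^{-\pi|z-\lambda|^2/2}}{|z-\lambda|}.
\end{equation}
Since $1+|\lambda|\le(1+|z|)(1+|z-\lambda|)$, we have $\int_{|z|\le\rho}U\le C\rho^3$ for $\rho\ge1$.

By Jensen's formula, the mean of $\log|F|$ on the circle $|z|=t\ge1$ is at least $-N(t)-C$. Average over the annulus $\rho-1\le|z|\le\rho$, and use \eqref{eq:decay} and the concavity of the logarithm. For $\rho\ge2$ this yields
\[
-N(\rho)-C\le-\tfrac\pi2(\rho-1)^2+C'\log\rho ,
\]
which proves the claim.
\end{proof}

Let $s\in L^1(\R^2)$ be nonzero with $H_sx_\star=0$, and put $M=\{s\ne0\}$. We may assume $\area(M)<\infty$. By \eqref{eq:count}, the function $w\mapsto\sum_\ell|s(w+\ell)|(1+|\ell^\circ|)^{-3}$ is locally integrable, and hence finite almost everywhere. Apply Lemma~\ref{le:transfer} with $\psi=\varphi_\mu$, $\mu\in\mathbb Q^2$, and arbitrary $r$. It follows that, for almost every $w$,
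\begin{equation}\label{eq:relation}
\sum_{\ell\in G}s_w(\ell)\ip{\varphi_{\ell^\circ}}{\varphi_\mu}=0
\end{equation}
for all rational $\mu$, and then by continuity for all $\mu$.

The nonzero coefficients in \eqref{eq:relation} sit on $\Lambda_w=\{\ell^\circ:w+\ell\in M\}$. Let $n_w$ and $N_w$ be the counting functions of this set, as in Lemma~\ref{le:jensen}. Fix a bounded set $E\subseteq M$ of positive area. Then
\[
\int_En_w(t)\,dw=\sum_{|\ell^\circ|\le t}f(\ell),\qquad f(z)=\area\bigl(E\cap(M-z)\bigr).
\]
The function $f$ is continuous and has integral $\area(E)\area(M)$. Its suprema over the squares $j+[0,1]^2$, $j\in\Z^2$, are summable, because $E$ is bounded and $\area(M)<\infty$. By \eqref{eq:count}, the limit \eqref{eq:equi} with $\mu=0$ therefore extends to $f$. We conclude that $\Lambda_w$ is locally finite for almost every $w\in E$, and that
\[
\lim_{\rho\to\infty}\int_E\frac{2N_w(\rho)}{\pi\rho^2}\,dw=\area(E)\area(M).
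\]
For $w\in E$ we have $0\in\Lambda_w$, so Lemma~\ref{le:jensen} applies for almost every such $w$. Fatou's lemma now gives $\area(E)\le\area(E)\area(M)$, that is, $\area(M)\ge1$. The injectivity statements follow by considering differences. \qed

\section{Proof of Theorem \ref{th:meas}}

\subsection{Sets of area greater than one}

Replace $Q$ by a bounded subset of area greater than $1$. For $j\ge1$, let $K_j$ be provided by Lemma~\ref{le:thin} with $\epsilon=2^{-j}\Delta$. Then $M=\bigcup_jK_j$ has area at most $\Delta$, and $x$ does not identify $\HH_M$. This proves part (b).

\subsection{Bounded sets of area less than one}

We combine two signals. A periodic impulse train recovers $s$ outside a set of small area. A second signal, transmitted in short time slots, recovers $s$ on that set. It is supplied by the next lemma, proved in Appendix~\ref{app:small}.

\begin{lemma}\label{le:small}
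For every $R>0$ and every positive integer $P$, there is a $\delta>0$ with the following property. If $E\subseteq[0,R]^2$ is measurable and $\area(E)\le\delta$, then some $x_1\in S_0'$ supported in $[0,1]+P\Z$ identifies $\HH_E$.
\end{lemma}

By \eqref{eq:shift}, translating a support does not change the signals that identify it. So we may assume that all $M_j$ lie in $Q=[0,R]^2$. Choose $\epsilon\in(0,1/2)$ with $\area(M_j)\le1-2\epsilon$ for all $j$. Fix an integer $P\ge(R+2)/\epsilon$, and let $\delta$ be given by Lemma~\ref{le:small}.

\emph{Step 1: The exceptional set.} For a prime $L$, define $T$ by $TL=P\lfloor\sqrt L\rfloor$. The lattice $\Gamma_L=T\Z\times(TL)^{-1}\Z$ has the cell $U=[0,T)\times[0,1/(TL))$, which has area $1/L$ and diameter tending to zero as $L\to\infty$. Consider the Riemann sums
\[
(\mathcal R_Lf)(w)=\frac1L\sum_{\gamma\in\Gamma_L}f(w+\gamma).
\]
For large $L$ we have $\int_Q|\mathcal R_Lf|\le(R+1)^2\|f\|_1$. For continuous, compactly supported $f$, the sums converge uniformly to $\int f$. By density, $\mathcal R_Lf\to\int f$ in $L^1(Q)$ for every $f\in L^1$. Hence the area of
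\[
E=\bigcup_j\{w\in Q:(\mathcal R_L1_{M_j})(w)>1-\epsilon\}
\]
tends to zero. Fix $L$ so large that $\area(E)\le\delta$, $T\le1$, and $Q\subset[0,TL)\times[0,1/T)$.

\emph{Step 2: Recovery outside $E$.} Let $x_0=\sum_kc_k\delta(t+kT)$ with $c$ of period $L$. We recall the system of equations derived in \cite[Sec.~4.2]{HB}, which extends to $s\in L^2(Q)$ by Lemma~\ref{le:basic}(ii). Let $\mathcal Z_y$ be the Zak transform of $y=H_sx_0$ with parameter $TL$. Then
\begin{equation}\label{eq:zak}
\mathbf z(t,f)=\mathbf A_c\,\mathbf s(t,f),\qquad (t,f)\in U .
\end{equation}
Here the $L$ entries of $\mathbf z$ have moduli $TL\,|\mathcal Z_y(t+pT,f)|$, $0\le p<L$. The $L^2$ entries of $\mathbf s$ have moduli $|s(t+kT,f+m/(TL))|$, $0\le k,m<L$. The matrix $\mathbf A_c$ is the Gabor matrix with entries $c_{k-p}e^{2\pi ipm/L}$. Since $L$ is prime, $c$ can be chosen so that every minor of $\mathbf A_c$ is nonzero \cite[Thm.~4]{LPW}.

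We discard the output on $J=[0,R+1]+P\Z$. This set is $TL$-periodic, so multiplication by its indicator commutes with the Zak transform. Therefore
\[
\|1_{\R\setminus J}\,H_sx_0\|^2=\frac1{TL}\int_U\ \sum_{p:\ t+pT\notin J}\bigl|[\mathbf z(t,f)]_p\bigr|^2\,d(t,f).
\]
For each $t$, at most $(TL/P)(R+2)/T\le\epsilon L$ rows of \eqref{eq:zak} are discarded.

Let $s\in L^2(M_j)$. If the coset $(t,f)+\Gamma_L$ meets $Q\setminus E$, then at most $(1-\epsilon)L$ entries of $\mathbf s(t,f)$ are nonzero. The corresponding columns of $\mathbf A_c$ remain linearly independent on the rows that are kept. As there are only finitely many submatrices, there is an $a>0$ with
\begin{equation}\label{eq:good}
\|1_{\R\setminus J}\,H_sx_0\|\ge a\,\|s1_{Q\setminus E}\|,\qquad s\in L^2(M_j).
\end{equation}

\emph{Step 3: Recovery on $E$.} Let $x_1$ be the signal that Lemma~\ref{le:small} provides for $E$. By Lemma~\ref{le:basic}(ii), we can scale $x_1$ so that $x=x_0+x_1$ satisfies $\|H_ux\|\ge\|u\|$ for all $u\in L^2(E)$. Write $s\in L^2(M_j)$ as $s'+s''$ with $s''=s1_E$. The response $H_sx_1$ is supported in $J$, so \eqref{eq:good} gives $\|s'\|\le\|H_sx\|/a$. Moreover,
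\[
\|s''\|\le\|H_{s''}x\|\le\|H_sx\|+C_Q\|x\|_*\|s'\| .
\]
Together these bound $\|s\|$ by a constant times $\|H_sx\|$, which proves part (a). \qed

\section{Identification of almost all operators}\label{sec:almost}

\begin{proof}[Proof of Theorem \ref{th:almost}]
Let $\mathcal D$ be the countable family of finite unions of closed dyadic squares of total area less than $1$. For $D\in\mathcal D$, put
\[
V_D=\{s\in L^2(M):H_sx_\star=H_{s'}x_\star\text{ for some }s'\in L^2(D)\}.
\]
By Theorem~\ref{th:main}, the responses of the operators in $\HH_D$ form a closed subspace of $L^2(\R)$. Hence $V_D$ is a closed subspace of $L^2(M)$. If $\area(M\setminus D)>0$, choose $E\subseteq M\setminus D$ with $0<\area(E)<1-\area(D)$. Theorem~\ref{th:unique} shows that $1_E\notin V_D$, so $V_D$ is proper. Let $\mathcal N$ be the union of the $V_D$ with $\area(M\setminus D)>0$.

Now let $s$ and $s'$ be as in the theorem. The support of $s'$ lies in some $D\in\mathcal D$, and then $s\in V_D$. Since $s\notin\mathcal N$, we must have $\area(M\setminus D)=0$. So $s-s'\in L^2(D)$, and Theorem~\ref{th:main} gives $s=s'$.
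\end{proof}

\appendix

\section{Proof of Lemma \ref{le:basic}}\label{app:basic}

For $r\in C_c^\infty$, the operator $H_r$ has a Schwartz kernel. It therefore maps the unit ball of $S_0'$ to a bounded subset of $\mathcal S$. This ball is invariant under time-frequency shifts, so (i) follows from \eqref{eq:conj}.

For (ii), take $r\in C_c^\infty$ equal to $1$ on $Q$ and supported in a square of side $D$. The Fourier series of $s$ on that square gives $s=\sum_{\lambda\in D^{-1}\Z^2}c_\lambda e_\lambda r$, with $\sum|c_\lambda|^2=D^{-2}\|s\|^2$. Now apply (i), Schur's test, and Moyal's identity.

For $s\in C_c^\infty$, (iii) follows from (i), Moyal's identity, and dominated convergence. The general case follows by approximation, using (ii). \qed

\section{Proof of Lemma \ref{le:landau}}\label{app:landau}

We compute one integral in two ways, as in the proof of Landau's density theorem in \cite{NO}. Define $X:L^2(M)\to L^2(\R)$ by $Xs=H_sx$. It is bounded above and below, so $Y=X(X^*X)^{-1}$ is bounded. Moreover, $Y^*X=I$, and $XY^*$ is an orthogonal projection. With $u_\lambda=e_\lambda1_M$, set
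\[
K(\lambda,\mu)=\ip{Xu_\lambda}{\varphi_\mu},\qquad K'(\lambda,\mu)=\ip{\varphi_\mu}{Yu_\lambda}.
\]
Moyal's identity and Plancherel's theorem give, respectively,
\[
\int KK'\,d\mu=\ip{Xu_\lambda}{Yu_\lambda}=\area(M),\qquad
\int KK'\,d\lambda=\ip{XY^*\varphi_\mu}{\varphi_\mu}\in[0,1].
\]
They also show that $K'$ is uniformly bounded in $L^2(d\mu)$ and in $L^2(d\lambda)$. Clearly $K'$ is bounded pointwise as well.

Let $r\in C_c^\infty$ be supported in a fixed open ball containing $\overline M$, with $\|r-1_M\|\le\epsilon$. Put $K_r(\lambda,\mu)=\ip{H_{e_\lambda r}x}{\varphi_\mu}$. Then $K-K_r$ has norm $O(\epsilon)$ in $L^2(d\mu)$ by Lemma~\ref{le:basic}(ii), and norm $O(\epsilon)$ in $L^2(d\lambda)$ by Plancherel's theorem. Hence $W=\operatorname{Re}(K_rK')$ satisfies
\[
\int W\,d\mu\ge\area(M)-C\epsilon,\qquad \int W\,d\lambda\le1+C\epsilon ,
\]
with $C$ independent of $r$, $\lambda$, and $\mu$.

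Integrate the first inequality over $|\lambda|\le\rho$ and the second over $|\mu|\le\rho$. By Lemma~\ref{le:basic}(i), $|W|\le C_r'(1+|\lambda-\mu|)^{-5}$, so the two double integrals differ by $o(\rho^2)$. Letting $\rho\to\infty$ gives $\area(M)\le1+2C\epsilon$. Since $\epsilon$ is arbitrary, $\area(M)\le1$. \qed

\section{Proof of Lemma \ref{le:small}}\label{app:small}

We use the Kadison--Singer theorem \cite{MSS} in the form due to Kyng, Luh, and Song \cite{KLS}. For finitely many vectors $w_j$ in a Hilbert space, there are signs $\varepsilon_j=\pm1$ with
\begin{equation}\label{eq:KLS}
\Bigl\|\sum_j\varepsilon_jw_jw_j^*\Bigr\|\le4\,\Bigl\|\sum_j\|w_j\|^2w_jw_j^*\Bigr\|^{1/2}.
\end{equation}
For a countable family with $\|w_j\|^2\le b$ and Bessel bound $B$, it follows that some choice of signs gives norm at most $4\sqrt{bB}$. Indeed, apply \eqref{eq:KLS} to initial segments, pass to a pointwise convergent subsequence of the sign sequences, and use dominated convergence in the quadratic form.

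Let $Q=[0,R]^2$ and $\Lambda=P\Z\times\Z$, and fix a nonzero $g\in C_c^\infty((0,1))$. We look for a signal of the form
\[
x_1=\sum_{\lambda\in\Lambda}\varepsilon_\lambda\,\pi(\lambda)g,\qquad \varepsilon_\lambda=\pm1 .
\]
The partial sums are bounded in $S_0'$ and converge weak-$*$. The limit is supported in $[0,1]+P\Z$. We expand $\|H_sx_1\|^2$ for $s\in L^2(Q)$.

\emph{Diagonal terms.} Let $h(t,\tau)=\int s(\tau,\nu)e^{2\pi i\nu t}d\nu$. Parseval's identity in the frequency index gives
\[
\Sigma(s):=\sum_{\lambda\in\Lambda}\|H_s\pi(\lambda)g\|^2=\iint|h(u+\tau,\tau)|^2\sum_{k\in\Z}|g(u-kP)|^2\,du\,d\tau .
\]
For almost every $\tau$, the function $h(\cdot,\tau)$ has spectrum in $[0,R]$. By the Logvinenko--Sereda theorem \cite{Kov}, such a function has at least a fixed fraction of its energy on every translate of $I+P\Z$, where $I$ is any fixed interval. Choosing $I$ so that $|g|$ is bounded below on it, we get
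\[
\Sigma(s)\ge\kappa\|s\|^2
\]
for some $\kappa>0$ that depends only on $R$, $P$, and $g$.

\emph{Off-diagonal terms.} For $d\in\Lambda$, let $k_d(z,z')=\ip{\pi(z)g}{\pi(z')\pi(d)g}$. This function and all its derivatives decay faster than any power of $|d|$, locally uniformly in $(z,z')$. Multiply it by a smooth cutoff and expand in a Fourier series with integer period $D>R$. On $Q\times Q$ we obtain
\[
k_d(z,z')=\sum_{p,q\in D^{-1}\Z^2}a_{d,p,q}\,\overline{e_p(z)}\,e_q(z'),\qquad \sum_{d,p,q}|a_{d,p,q}|<\infty .
\]
For $\lambda,d\in\Lambda$ we have $\pi(\lambda+d)=\pi(\lambda)\pi(d)$. Hence \eqref{eq:conj} gives
\[
\ip{H_s\pi(\lambda)g}{H_s\pi(\lambda+d)g}=\sum_{p,q}a_{d,p,q}\ip{s}{e_{\lambda+p}}\overline{\ip{s}{e_{\lambda+q}}} .
\]
For each $p$, the family $\{e_{\lambda+p}\}_{\lambda\in\Lambda}$ has Bessel bound $D^2$ in $L^2(Q)$. All series thus converge absolutely, and Lemma~\ref{le:basic}(iii) yields
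\begin{equation}\label{eq:expand}
\|H_sx_1\|^2=\Sigma(s)+\sum_{d\ne0,\,p,\,q}a_{d,p,q}\,B_{d,p,q}(s),
\end{equation}
where
\[
B_{d,p,q}(s)=\sum_{\lambda\in\Lambda}\varepsilon_\lambda\varepsilon_{\lambda+d}\ip{s}{e_{\lambda+p}}\overline{\ip{s}{e_{\lambda+q}}},\qquad |B_{d,p,q}(s)|\le D^2\|s\|^2 .
\]
Choose a finite set $\mathcal T$ of triples $(d,p,q)$ with $d\ne0$ such that the remaining triples contribute at most $\kappa\|s\|^2/4$ to \eqref{eq:expand}, whatever the signs. Let $m=|\mathcal T|$, and choose an integer $N$ such that $d\notin N\Lambda$ for every triple in $\mathcal T$. None of these choices depends on $E$.

\emph{Choice of the signs.} Let $\area(E)\le\delta$ and $s\in L^2(E)$. The forms $B_{d,p,q}$ are quadratic in the signs. We make them linear by choosing the signs on the $N^2$ cosets of $N\Lambda$ one coset at a time.

Fix a triple in $\mathcal T$. The indices $\lambda$ and $\lambda+d$ lie in different cosets, so each term of $B_{d,p,q}$ is linear in the sign that is chosen later. The terms that become determined at the coset $\Lambda'$ form at most two sums, according to whether $\lambda$ or $\lambda+d$ lies in $\Lambda'$. Each sum has the form
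\begin{equation}\label{eq:stage}
\sum_{\mu\in\Lambda'}\varepsilon_\mu\ip{s}{u_\mu}\overline{\ip{s}{v_\mu}} .
\end{equation}
Here $u_\mu$ and $v_\mu$ are exponentials restricted to $E$, possibly multiplied by a sign chosen earlier. They have squared norm at most $\delta$, and both families have Bessel bound $D^2$.

There are at most $2m$ sums \eqref{eq:stage} at this coset. For each $\mu\in\Lambda'$, stack all the vectors involved into one vector $w_\mu\in L^2(E)^{4m}$, padding with zeros if necessary. Then $\|w_\mu\|^2\le4m\delta$, and $\{w_\mu\}$ has Bessel bound $4mD^2$. By \eqref{eq:KLS}, the signs on $\Lambda'$ can be chosen so that
\[
\Bigl\|\sum_{\mu\in\Lambda'}\varepsilon_\mu w_\mu w_\mu^*\Bigr\|\le16mD\sqrt\delta .
\]
Each sum \eqref{eq:stage} is the quadratic form of one block of this operator. It is therefore at most $16mD\sqrt\delta\,\|s\|^2$ in modulus, simultaneously for all $s\in L^2(E)$.

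After all cosets have been treated, we have $|B_{d,p,q}(s)|\le32mDN^2\sqrt\delta\,\|s\|^2$ for every triple in $\mathcal T$. Choose $\delta$ so small that
\[
32mDN^2\sqrt\delta\sum_{\mathcal T}|a_{d,p,q}|\le\kappa/4 .
\]
Then \eqref{eq:expand} gives $\|H_sx_1\|^2\ge\kappa\|s\|^2/2$ on $L^2(E)$. The upper bound is Lemma~\ref{le:basic}(ii). \qed

\begin{thebibliography}{99}\small
\bibitem{Bello} P.~A. Bello, Measurement of random time-variant linear channels, \emph{IEEE Trans. Inf. Theory} 15 (1969).
\bibitem{Belov} Y.~Belov, Uniqueness of Gabor series, \emph{Appl. Comput. Harmon. Anal.} 39 (2015).
\bibitem{BFLT} S.~Bertolini, E.~Florit-Simon, L.~Liehr, and M.~A. Taylor, Universal completeness of exponentials, arXiv:2609.20805.
\bibitem{Fur} H.~Furstenberg, \emph{Recurrence in Ergodic Theory and Combinatorial Number Theory}, Princeton Univ. Press, 1981.
\bibitem{Gro} K.~Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, 2001.
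\bibitem{HB} R.~Heckel and H.~B\"olcskei, Identification of sparse linear operators, \emph{IEEE Trans. Inf. Theory} 59 (2013), arXiv:1209.5187.
\bibitem{Hof} A.~Hof, Uniform distribution and the projection method, in \emph{Quasicrystals and Discrete Geometry}, Amer. Math. Soc., 1998.
\bibitem{Kai} T.~Kailath, Measurements on time-variant communication channels, \emph{IRE Trans. Inf. Theory} 8 (1962).
\bibitem{Kov} O.~Kovrijkine, Some results related to the Logvinenko--Sereda theorem, \emph{Proc. Amer. Math. Soc.} 129 (2001).
\bibitem{KP} W.~Kozek and G.~E. Pfander, Identification of operators with bandlimited symbols, \emph{SIAM J. Math. Anal.} 37 (2005).
\bibitem{KLS} R.~Kyng, K.~Luh, and Z.~Song, Four deviations suffice for rank 1 matrices, \emph{Adv. Math.} 375 (2020).
\bibitem{LPW} J.~Lawrence, G.~E. Pfander, and D.~Walnut, Linear independence of Gabor systems in finite dimensional vector spaces, \emph{J. Fourier Anal. Appl.} 11 (2005).
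\bibitem{MSS} A.~W. Marcus, D.~A. Spielman, and N.~Srivastava, Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem, \emph{Ann. of Math.} 182 (2015).
\bibitem{MM} B.~Matei and Y.~Meyer, Simple quasicrystals are sets of stable sampling, \emph{Complex Var. Elliptic Equ.} 55 (2010).
\bibitem{NO} S.~Nitzan and A.~Olevskii, Revisiting Landau's density theorems for Paley--Wiener spaces, \emph{C. R. Math. Acad. Sci. Paris} 350 (2012).
\bibitem{NOU} S.~Nitzan, A.~Olevskii, and A.~Ulanovskii, Exponential frames on unbounded sets, \emph{Proc. Amer. Math. Soc.} 144 (2016).
\bibitem{OU} A.~Olevskii and A.~Ulanovskii, Universal sampling and interpolation of band-limited signals, \emph{Geom. Funct. Anal.} 18 (2008).
\bibitem{Pf} G.~E. Pfander, Sampling of operators, \emph{J. Fourier Anal. Appl.} 19 (2013), arXiv:1010.6165.
\bibitem{PW06} G.~E. Pfander and D.~Walnut, Measurement of time-variant linear channels, \emph{IEEE Trans. Inf. Theory} 52 (2006).
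\bibitem{PW16} G.~E. Pfander and D.~Walnut, Sampling and reconstruction of operators, \emph{IEEE Trans. Inf. Theory} 62 (2016), arXiv:1503.00628.
\bibitem{SW} K.~Seip and R.~Wallst\'en, Density theorems for sampling and interpolation in the Bargmann--Fock space II, \emph{J. Reine Angew. Math.} 429 (1992).
\bibitem{VAB} V.~Vla\v ci\'c, C.~Aubel, and H.~B\"olcskei, Beurling-type density criteria for system identification, arXiv:2101.09341.
\end{thebibliography}
\end{document}
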